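\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[body={17cm,21cm}]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Quadric fibrations with varying definite fibers]
{Strong approximation for quadric fibrations with varying definite fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Watson \cite{Wat} studied the integer solutions of equations which take the form
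$$q(x_1,\dots,x_n)=p(t)$$
over $\Q$, with $q$ a quadratic form and $p$ a polynomial. For $n\geq3$ and $q$ indefinite, Colliot-Th\'el\`ene and Xu \cite{CTX} established strong approximation with Brauer--Manin obstruction for such varieties. Xu \cite{Xu} then showed that $q$ may be definite: it is enough that the total space has a non-compact set of real points. In these works $q$ does not depend on $t$. Colliot-Th\'el\`ene and Harari \cite{CTH} allowed it to vary, their basic example being
\begin{equation}\label{cth}
a_1(t)x_1^2+\dots+a_n(t)x_n^2=p(t).
\end{equation}
Their method needs the form on the left to be indefinite. This leaves open the case of a form which both varies and is definite.

In this paper we show that non-compactness of the total space is then far from sufficient, and we find the sharp condition on the degrees which replaces it. Suppose that $a_1,\dots,a_n,p\in\Z[t]$ have positive leading coefficients and that (\ref{cth}) is smooth over $\Q$. Put
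$$d=\max_i\deg a_i\geq1,\qquad e=\deg p .$$
We prove the following.

\begin{enumerate}
\item[(i)] If $e>2d$ and the form has rank at least $8$ at every $t\in\C$, then strong approximation off $\infty$ holds (Theorem \ref{main}). The rank condition holds when $n\geq9$ and $p\prod a_i$ is separable. The same bound $e>2d$ works for non-diagonal forms of rank greater than $16(d+1)$ (Theorem \ref{nondiag}).

\item[(ii)] The bound $e>2d$ is best possible for every $d$ and $n$ (Corollary \ref{sharp}). Just below it, no effective criterion for solvability exists at all. There are constants $n$ and $c$ such that, for infinitely many $d$, the solvability of (\ref{cth}) in integers is undecidable for $e=2d-c$, even when $p\prod a_i$ is separable (Theorem \ref{undec}).

\item[(iii)] For general $a_1,\dots,a_n$ of degree $d$ one can go much further. If $n\geq6$ and $n(e-d)>4e$, then strong approximation off $\infty$ holds if and only if $e\geq d+2$ (Theorem \ref{general} and Corollary \ref{sharp}). The number of variables is about twice that at which the expected number of solutions becomes infinite.
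\end{enumerate}

The positive results come from one criterion, Theorem \ref{criterion}, which is stated in terms of linear algebra on the multiples of the $a_i$. We apply the circle method to a single fiber, although the coefficients $a_i(t)$ may be an arbitrarily large power of the size of the variables. When the variable $\alpha$ of integration is written in base $t$, multiplication by $a_i(t)$ acts on the digits, up to bounded carries, by an integer matrix independent of $t$. The discrete Brascamp--Lieb inequality of Bennett, Carbery, Christ and Tao \cite{BCCT} then bounds the minor arcs with no loss from the size of the coefficients.

Bounds for the integers which a definite form represents locally but not globally were given by Watson \cite{Wat60}, Hsia and Icaza \cite{HI}, and Browning and Dietmann \cite{BD}. They can be applied to the fibers of (\ref{cth}) when $e/d$ is large. They depend on the size of the form, and do not distinguish the families in (ii) from those in (iii). Our linear algebra condition is analogous to the rank conditions under which Davenport and Lewis \cite{DL} apply H\"older's inequality to systems of diagonal equations. The counterexamples in (ii) use a bounded regular function, as in Runge's method; for archimedean obstructions of this kind see \cite{DW} and \cite{Wil}.

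We do not obtain a complete answer. We work only over $\Q$, and our criterion does not reach varying forms in five or fewer variables. In particular we prove nothing about $x^2+ay^2=p(t)$, which is singled out in \cite{CTH} as beyond known techniques.

We use the following notation. The letter $\ell$ denotes a prime, $\widehat\Z=\prod_\ell\Z_\ell$, and $\A^\infty$ is the ring of finite adeles of $\Q$. For real $z$ we write $\{z\}$ for its fractional part, $\|z\|$ for its distance to $\Z$, and $\psi(z)=\exp(2\pi iz)$. The space of polynomials in $\Q[t]$ of degree less than $m$ is $V_m$, and $V_m^*$ is its dual. Implied constants may depend on the equation under consideration and on a fixed weight function, but not on the value given to $t$.

\begin{definition}
A variety $X$ over $\Q$ satisfies strong approximation off $\infty$ if $X(\Q)$ is dense in $X(\A^\infty)$.
\end{definition}

This implies strong approximation with Brauer--Manin obstruction off $\infty$ in the sense of \cite{Xu}, and the local-global principle for every integral model of $X$.

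In \S\ref{rep} we prove an asymptotic formula for the number of integral points on a fiber. In \S\ref{sa} we deduce the criterion for strong approximation and verify it in cases (i) and (iii). The counterexamples and the undecidability theorem are in \S\ref{fail}.

\section{Representations by forms with polynomial coefficients}\label{rep}

Congruence conditions produce linear terms, so we consider the more general equation
\begin{equation}\label{eq}
\sum_{i=1}^n\bigl(a_i(t)x_i^2+b_i(t)x_i\bigr)=p(t),\qquad a_i,b_i,p\in\Z[t].
\end{equation}
Whenever we refer to (\ref{eq}), we assume that the $a_i$ and $p$ have positive leading coefficients and that
$$e=\deg p\geq2,\qquad d_i=\deg a_i<e,\qquad 2\deg b_i<d_i+e .$$
We put $\delta_i=e-d_i$.

\begin{definition}
For $m\geq1$, let $U_{i,m}\subseteq V_m$ be the subspace of multiples of $a_i$, and let $K_{i,m}\subseteq V_m^*$ be its annihilator. The slope of $(a_1,\dots,a_n)$ in degree $m$ is
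$$\mu_m=\min_{\Lambda}\ \frac{1}{\dim\Lambda}\sum_{i=1}^n\dim\bigl(\Lambda/(\Lambda\cap K_{i,m})\bigr),$$
where $\Lambda$ runs over the non-zero subspaces of $V_m^*$.
\end{definition}

One has $\mu_m\leq n$, and $\mu_m>0$ if and only if the $U_{i,m}$ span $V_m$. The slope is unchanged by an invertible affine substitution in $t$ and by multiplying the $a_i$ by non-zero constants.

We need the following case of Theorem 2.4 in \cite{BCCT}.

\begin{thm}[Bennett--Carbery--Christ--Tao]\label{bl}
Let $\pi_i:\Z^e\to\Z^{\delta_i}$, for $1\leq i\leq n$, be homomorphisms with finite cokernel, and let $s\geq1$. Suppose that $s\cdot\rank H\leq\sum_i\rank\pi_i(H)$ for every subgroup $H$ of $\Z^e$. Then there is a constant $C$ such that
$$\sum_{u\in\Z^e}\prod_{i=1}^nF_i(\pi_iu)\leq C\prod_{i=1}^n\Bigl(\sum_{y\in\Z^{\delta_i}}F_i(y)^s\Bigr)^{1/s}$$
for all non-negative functions $F_i$.
\end{thm}

For an integer $t\geq2$, let $\mathcal I_m$ be the partition of $\R/\Z$ into the intervals $[kt^{-m},(k+1)t^{-m})$. The next proposition is the main step.

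\begin{prop}\label{digits}
Suppose $1\leq s\leq\mu_e$. For every integer $t\geq2$ and all bounded measurable functions $f_i:\R/\Z\to[0,\infty)$, one has
$$\int_0^1\prod_{i=1}^nf_i(a_i(t)\alpha)\,d\alpha\ \ll\ t^{-e}\prod_{i=1}^n\Bigl(\sum_{I\in\mathcal I_{\delta_i}}\sup_If_i^s\Bigr)^{1/s}.$$
\end{prop}

\begin{proof}
Write $a_i=\sum_la_{il}t^l$ and define $\pi_i:\Z^e\to\Z^{\delta_i}$ by
$$(\pi_iu)_j=\sum_{l=0}^{d_i}a_{il}u_{j+l}\qquad(0\leq j<\delta_i).$$
Over $\Q$ this is the transpose of the injection $V_{\delta_i}\to V_e$ given by multiplication by $a_i$. It is therefore surjective over $\Q$, with kernel $K_{i,e}$. Since $s\leq\mu_e$, the hypothesis of Theorem \ref{bl} holds. The maps $\pi_i$ do not depend on $t$.

Let $u_l(\alpha)=\lfloor t\{t^l\alpha\}\rfloor$, for $l\geq0$, be the digits of $\alpha$ in base $t$. The first $m$ digits identify $\mathcal I_m$ with $\{0,\dots,t-1\}^m$. Put $u(\alpha)=(u_l(\alpha))_{0\leq l<e}$ and $c=1+\max_i\sum_l|a_{il}|$. We have
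$$t\{t^ja_i(t)\alpha\}\equiv\sum_la_{il}\,t\{t^{j+l}\alpha\}\pmod{t\Z}.$$
Hence the vector of the first $\delta_i$ digits of $a_i(t)\alpha$ is congruent modulo $t$ to $\pi_iu(\alpha)+\kappa$, for some $\kappa\in\Z^{\delta_i}$ with $|\kappa|_\infty\leq c$. Also $|\pi_iu(\alpha)|_\infty\leq ct$.

For $v\in\{0,\dots,t-1\}^{\delta_i}$, let $g_i(v)$ be the supremum of $f_i$ on the corresponding interval. For $y\in\Z^{\delta_i}$ with $|y|_\infty\leq ct$, put
$$F_i(y)=\max\{g_i(v):\ v\equiv y+\kappa\bmod t\ \text{ for some }|\kappa|_\infty\leq c\},$$
and put $F_i(y)=0$ for all other $y$. Then $f_i(a_i(t)\alpha)\leq F_i(\pi_iu(\alpha))$, so the integral is at most
$$t^{-e}\sum_{u\in\Z^e}\prod_iF_i(\pi_iu).$$
Each $v$ occurs in the definition of $F_i(y)$ for $O(1)$ vectors $y$. Thus $\sum_yF_i(y)^s\ll\sum_vg_i(v)^s$, and Theorem \ref{bl} gives the result.
\end{proof}

For $B\geq1$ and $\beta\in\R/\Z$, define
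$$H_B(\beta)=\min_{q\in\Z,\ q\geq1}\bigl(q+B^2\|q\beta\|\bigr).$$
By Dirichlet's theorem $1\leq H_B\leq2B$. The following lemma is a standard form of Weyl's inequality.

\begin{lem}\label{weyl}
Let $w$ be a smooth real function on $\R$ with compact support. For $B\geq1$ and real $\beta,\gamma$, one has
$$\sum_{x\in\Z}w(x/B)\psi(\beta x^2+\gamma x)\ll B\,H_B(\beta)^{-1/2}.$$
\end{lem}

\begin{proof}
Call the sum $S$. Expanding $|S|^2$ and applying Poisson summation in $x$ gives
$$|S|^2\leq\sum_h\Bigl|\sum_xw\Bigl(\frac{x+h}B\Bigr)w\Bigl(\frac xB\Bigr)\psi(2h\beta x)\Bigr|\ll B\sum_{|h|\ll B}(1+B\|h\beta\|)^{-2}.$$
The lattice $\{(h/B,\,B(h\beta-k)):h,k\in\Z\}$ has covolume $1$. If $\lambda$ is the length of its shortest non-zero vector, every unit square contains $O(1/\lambda)$ lattice points. Covering a vertical strip of bounded width by unit squares, we see that the last sum is $O(1/\lambda)$.

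A lattice vector with $h\neq0$ has length $\gg H_B(\beta)/B$. A non-zero one with $h=0$ has length at least $B\gg H_B(\beta)/B$. Therefore $|S|^2\ll B^2/H_B(\beta)$.
\end{proof}

\begin{lem}\label{moment}
Fix $s>4$. Let $B=t^{\delta/2}$ with $\delta$ a positive integer, and let $Q\geq1/2$. Let $f$ equal $H_B^{-1/2}$ where $H_B>Q$, and $0$ elsewhere. Then
$$\sum_{I\in\mathcal I_\delta}\sup_If^s\ll Q^{2-s/2}.$$
\end{lem}

\begin{proof}
If $\|\beta-\beta'\|\leq B^{-2}$, then $H_B(\beta')\leq2H_B(\beta)$. The intervals in $\mathcal I_\delta$ have length $B^{-2}$, so the sum is
$$\ll B^2\int_{H_B>Q/2}H_B(\beta)^{-s/2}\,d\beta .$$
The set where $H_B\leq Y$ is covered by the sets $\|q\beta\|\leq YB^{-2}$ with $q\leq Y$, so it has measure at most $2Y^2B^{-2}$. The result follows by summing over dyadic ranges of $H_B$.
\end{proof}

From now on $B_i=t^{\delta_i/2}$. For $R\geq1$, let $\mathfrak M(R)\subseteq\R/\Z$ be the union of the arcs $|\alpha-h/q|\leq Rt^{-e}$ with $1\leq q\leq R$ and $\gcd(h,q)=1$.

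\begin{lem}\label{major}
Suppose $\mu_{e-1}>0$. There is a constant $C_1$ with the following property. If $Q\geq1$, if $t$ is large in terms of $Q$, and if $H_{B_i}(a_i(t)\alpha)\leq Q$ for every $i$, then $\alpha\in\mathfrak M(C_1Q^n)$.
\end{lem}

\begin{proof}
For each $i$ there is $q_i\leq Q$ with $\|q_ia_i(t)\alpha\|\leq Qt^{-\delta_i}$. The product $q_0=\prod q_i$ satisfies $q_0\leq Q^n$ and $\|q_0a_i(t)\alpha\|\leq Q^nt^{-\delta_i}$ for every $i$.

Since the $U_{i,e-1}$ span $V_{e-1}$, there are a positive integer $D$ and polynomials $g_{li}\in\Z[t]$ with
$$Dt^l=\sum_ig_{li}a_i,\qquad\deg g_{li}\leq\delta_i-2\qquad(0\leq l\leq e-2),$$
where $g_{li}=0$ if $\delta_i=1$. Put $\gamma=Dq_0\alpha$. Then $\|t^l\gamma\|\ll Q^nt^{-2}$ for $0\leq l\leq e-2$. For large $t$ these numbers are less than $1/(2t)$, so $\|t^{l+1}\gamma\|=t\|t^l\gamma\|$ in this range. It follows that
$$\|\gamma\|=t^{2-e}\|t^{e-2}\gamma\|\ll Q^nt^{-e},$$
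as required.
\end{proof}

We turn to the singular series. For $t\in\Z$, put
$$G_i(h,q)=\frac1q\sum_{x\bmod q}\psi\Bigl(\frac{h(a_i(t)x^2+b_i(t)x)}q\Bigr),\qquad A_t(q)=\sum_{h\in(\Z/q\Z)^\times}\psi\Bigl(-\frac{hp(t)}q\Bigr)\prod_iG_i(h,q).$$
As usual, $A_t$ is multiplicative, and $\sum_{k=0}^jA_t(\ell^k)$ is $\ell^{-j(n-1)}$ times the number of solutions $x$ of (\ref{eq}) modulo $\ell^j$. Put $\mathfrak S_\ell(t)=\sum_{k\geq0}A_t(\ell^k)$.

\begin{lem}\label{series}
Suppose $\mu_e>4$. Then at least five of the $a_i$ are non-zero at each complex number. The series
$$\mathfrak S(t)=\sum_{q\geq1}A_t(q)=\prod_\ell\mathfrak S_\ell(t)$$
converges absolutely and uniformly for $t\in\Z$. There is a positive integer $\Delta$ such that $\prod_{\ell\nmid2\Delta}\mathfrak S_\ell(t)\gg1$ for all $t\in\Z$.
\end{lem}

\begin{proof}
We have $n\geq\mu_e>4$. Let $g$ be an irreducible factor of one of the $a_i$, and let $\Lambda\subseteq V_e^*$ be the annihilator of the multiples of $g$. Then $\Lambda\subseteq K_{i,e}$ whenever $g\mid a_i$. So at least $\mu_e$ of the $a_i$ are prime to $g$, which proves the first assertion.

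Any $n-4$ of the $a_i$ therefore generate the unit ideal of $\Q[t]$. Choose a positive integer $\Delta$ which lies in the ideal of $\Z[t]$ generated by any $n-4$ of them. For every $t\in\Z$ and every $\ell$, at least five of the $a_i(t)$ have $\ell$-adic order at most $\ord_\ell\Delta$. For $h$ prime to $q$, the Gauss sums satisfy $|G_i(h,q)|^2\leq\gcd(2a_i(t),q)/q$. Applying this to prime powers and using multiplicativity, we obtain
$$|A_t(q)|\leq\gcd(2\Delta,q)^{5/2}q^{-3/2}.$$
This gives the convergence. It also gives $|\mathfrak S_\ell(t)-1|\leq(\ell^{3/2}-1)^{-1}<1/4$ for $\ell\nmid2\Delta$, and the last assertion follows.
\end{proof}

\begin{thm}\label{asymp}
Suppose $\mu_e>4$ and $\mu_{e-1}>0$. As the integer $t$ tends to $+\infty$, the number of solutions $x\in\Z^n$ of (\ref{eq}) is
$$r(t)=\bigl(\mathfrak S(t)+o(1)\bigr)\frac{\pi^{n/2}}{\Gamma(n/2)}\cdot\frac{p(t)^{n/2-1}}{\sqrt{a_1(t)\cdots a_n(t)}}.$$
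\end{thm}

\begin{proof}
Let $c_i$ and $c_0$ be the leading coefficients of $a_i$ and $p$, and put $\sigma=\frac12\sum_i\delta_i-e$. Since $b_i(t)^2/a_i(t)=o(t^e)$, completing squares shows that for large $t$ every real solution has $|x_i|\leq CB_i$, with $C$ a constant. We take $C^2>c_0/c_i$ for all $i$. Fix a smooth function $w\geq0$ with compact support which equals $1$ on $[-C,C]$, and put
$$S_i(\alpha)=\sum_{x\in\Z}w(x/B_i)\,\psi\bigl(\alpha(a_i(t)x^2+b_i(t)x)\bigr).$$
Then
$$r(t)=\int_0^1\psi(-\alpha p(t))\prod_iS_i(\alpha)\,d\alpha .$$

Fix $Q\geq1$, and put $R=C_1Q^n$ and $s=\mu_e$. By Lemma \ref{weyl},
$$S_i(\alpha)\ll B_iH_{B_i}(a_i(t)\alpha)^{-1/2}.$$
If $t$ is large and $\alpha\notin\mathfrak M(R)$, Lemma \ref{major} gives an index $j$ with $H_{B_j}(a_j(t)\alpha)>Q$. For each $j$ we apply Proposition \ref{digits} to the functions of Lemma \ref{moment}, with threshold $Q$ for the index $j$ and threshold $1/2$ for the other indices. This gives
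\begin{equation}\label{minor}
\int_{\alpha\notin\mathfrak M(R)}\prod_i|S_i(\alpha)|\,d\alpha\ll t^\sigma Q^{2/s-1/2},
\end{equation}
with an implied constant independent of $Q$. The exponent of $Q$ is negative.

For large $t$ the arcs of $\mathfrak M(R)$ are disjoint. Let $\alpha=h/q+\theta t^{-e}$ with $q\leq R$ and $|\theta|\leq R$. For $|x|\ll B_i$ we have
$$t^{-e}\bigl(a_i(t)x^2+b_i(t)x\bigr)=c_i(x/B_i)^2+o(1),$$
because $2\deg b_i<d_i+e$. Splitting $S_i$ into classes modulo $q$ and comparing with an integral, we get
$$S_i(\alpha)=B_i\bigl(G_i(h,q)I_i(\theta)+o(1)\bigr),\qquad I_i(\theta)=\int_\R w(y)\psi(\theta c_iy^2)\,dy,$$
uniformly on $\mathfrak M(R)$ for fixed $R$. So $\mathfrak M(R)$ contributes
\begin{equation}\label{majorsum}
t^\sigma\Bigl(J_R\sum_{q\leq R}A_t(q)+o(1)\Bigr),\qquad J_R=\int_{-R}^R\psi(-\theta c_0)\prod_iI_i(\theta)\,d\theta .
\end{equation}

Since $I_i(\theta)\ll(1+|\theta|)^{-1/2}$ and $n\geq5$, the integral $J_R$ has a limit $J$ as $R\to\infty$. By Fourier inversion and the choice of $w$, the number $J$ is the derivative at $z=c_0$ of the volume of the ellipsoid $\sum c_iy_i^2\leq z$. Thus
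$$J=\frac{\pi^{n/2}c_0^{n/2-1}}{\Gamma(n/2)\sqrt{c_1\cdots c_n}}.$$
We add (\ref{minor}) and (\ref{majorsum}), let $t\to\infty$, and then let $Q\to\infty$. The uniform convergence in Lemma \ref{series} gives $t^{-\sigma}r(t)-J\mathfrak S(t)\to0$. This is the assertion, because $\mathfrak S(t)$ is bounded.
\end{proof}

\section{Strong approximation}\label{sa}

Let $X$ be the affine variety over $\Q$ defined by (\ref{eq}). If $n\geq3$ and the $a_i$ have no common root, the defining polynomial is irreducible over $\C(t)$ and primitive over $\C[t]$, so $X$ is geometrically integral. In that case every $\ell$-adic neighborhood of a smooth point of $X(\Q_\ell)$ is Zariski dense in $X$.

\begin{thm}\label{criterion}
Suppose $\mu_e>4$ and $\mu_{e-1}>0$. Then every point of $X(\A^\infty)$ whose components are smooth points of $X$ lies in the closure of $X(\Q)$. In particular, if $X$ is smooth, it satisfies strong approximation off $\infty$.
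\end{thm}

\begin{proof}
The given point has a basis of neighborhoods cut out by the sets $(\xi,\tau)+M\widehat\Z^{n+1}$, with $(\xi,\tau)\in\Q^{n+1}$ and $M$ a positive integer. Substitute $x=\xi+Mx'$ and $t=\tau+Mt'$, and clear denominators. The result is again an equation of the form (\ref{eq}), with the same slopes. It therefore suffices to find one solution of (\ref{eq}) in $\Z^{n+1}$, assuming that for every $\ell$ there is a solution $P_\ell\in\Z_\ell^{n+1}$ which is a smooth point of $X$.

Let $\Delta$ be as in Lemma \ref{series}, and let $\ell\mid2\Delta$. After moving $P_\ell$ slightly, we may assume that $2a_1(t)x_1+b_1(t)$ is non-zero at $P_\ell$, say of order $\nu$. Put $m=2\nu+1$. By Hensel's lemma, every $(x_2,\dots,x_n,t)\in\Z_\ell^n$ congruent modulo $\ell^m$ to the corresponding coordinates of $P_\ell$ extends to a solution in $\Z_\ell^{n+1}$. Hence $\mathfrak S_\ell(t)\geq\ell^{-m(n-1)}$ for all $t$ in a certain class modulo $\ell^m$.

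By the Chinese remainder theorem and Lemma \ref{series}, $\mathfrak S(t)$ is bounded below by a positive constant on an arithmetic progression. Theorem \ref{asymp} gives $r(t)>0$ for all large $t$ in this progression.
\end{proof}

It remains to estimate the slopes. We first bound them in terms of the ranks of the fibers.

\begin{lem}\label{rank}
Let $d=\max_id_i\geq1$. Suppose that at least $\rho\geq1$ of the $a_i$ are non-zero at each complex number. Then $\mu_m\geq(\rho+1)/2$ for every $m\geq2d$.
\end{lem}

\begin{proof}
We extend scalars to $\C$ and omit the index $m$. Since some $a_i$ has a root, $n\geq\rho+1$. Let $\Lambda\subseteq V^*$ have dimension $k\geq1$, and put $k_i=\dim\Lambda/(\Lambda\cap K_i)$. Number the $a_i$ so that $k_1$ is the smallest of these. If $k_1\geq k/2$, then $\sum_ik_i\geq(\rho+1)k/2$. So we may assume $k_1<k/2$.

Since $m\geq2d$, the space $U_1\cap U_j$ has dimension $m-\deg\operatorname{lcm}(a_1,a_j)$. Comparing dimensions, we see that $U_1+U_j$ consists of all multiples of $\gcd(a_1,a_j)$ in $V$. The space $K_1$ has as a basis the functionals
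$$g\mapsto g^{(l)}(\theta)\qquad(\theta\in\C,\ \ 0\leq l<\ord_\theta a_1),$$
and $K_1\cap K_j$ is spanned by those with $l<\ord_\theta a_j$. In particular, a coordinate function for this basis which belongs to the root $\theta$ vanishes on $K_1\cap K_j$ whenever $a_j(\theta)\neq0$.

Put $\Lambda_1=\Lambda\cap K_1$, and choose $k-k_1$ coordinate functions whose restrictions to $\Lambda_1$ are linearly independent. Each of them vanishes on $\Lambda_1\cap K_j$ for at least $\rho$ indices $j\neq1$. For a given $j$, at most $k_j$ of them do so, because $\Lambda_1\cap K_j$ has codimension at most $k_j$ in $\Lambda_1$. Therefore
$$\sum_ik_i\geq k_1+\rho(k-k_1)\geq(\rho+1)k/2. \qedhere$$
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{main}
Let $d=\max_i\deg a_i\geq1$. Suppose that at least eight of the $a_i$ are non-zero at each complex number and that $\deg p>2d$. Then the conclusions of Theorems \ref{asymp} and \ref{criterion} hold. In particular, if $X$ is smooth, it satisfies strong approximation off $\infty$.
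\end{thm}

\begin{proof}
Since $e-1\geq2d$, Lemma \ref{rank} gives $\mu_e\geq9/2$ and $\mu_{e-1}\geq9/2$.
\end{proof}

\begin{cor}\label{nine}
Let $n\geq9$, and let $a_1,\dots,a_n,p\in\Z[t]$ have positive leading coefficients. Suppose that $p\prod a_i$ is separable and that $\deg p>2\max_i\deg a_i>0$. Then the solutions of (\ref{cth}) in $\Z$ are dense in the set of its solutions in $\widehat\Z$. There is an algorithm which decides whether such an equation has a solution in $\Z$.
\end{cor}

\begin{proof}
At a singular point of (\ref{cth}) one has $a_i(t)x_i=0$ for all $i$, hence $p(t)=0$, hence $x=0$ and $p'(t)=0$. This is impossible, so $X$ is smooth. At most one $a_i$ vanishes at any complex number, and Theorem \ref{main} applies.

There are solutions in $\Z_\ell$ for $\ell\nmid2\Delta$, and $\Delta$ is computable. For each of the remaining primes, a search finds either a power of $\ell$ modulo which there is no solution, or an approximate solution to which Hensel's lemma applies.
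\end{proof}

For general $a_i$ the slopes are larger. We show this by specializing to powers of linear polynomials and using Pl\"ucker's formula for the Wronskian, a device familiar from \cite{EH}.

\begin{thm}\label{general}
Let $d\geq1$, $n\geq6$, $e\geq d+2$ and $n(e-d)>4e$. In the space of $n$-tuples of polynomials of degree $d$ there is a Zariski open subset on which $\mu_e>4$ and $\mu_{e-1}>0$. It contains every tuple $a_i=(t-\theta_i)^d$ with distinct $\theta_i$. For $(a_i)$ in this subset, the conclusions of Theorems \ref{asymp} and \ref{criterion} hold for every equation (\ref{eq}) with $\deg p=e$.
\end{thm}

\begin{proof}
Define the slopes with complex subspaces; this can only decrease them. For given integers $k$ and $k_i$, the pairs $((a_i),\Lambda)$ with $\dim\Lambda=k$ and $\dim\Lambda/(\Lambda\cap K_{i,m})\leq k_i$ for all $i$ form a closed set. Since Grassmannians are proper, the conditions $\mu_e>4$ and $\mu_{e-1}>0$ are open. It remains to check them for $a_i=(t-\theta_i)^d$.

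Let $m>d$, let $\Lambda\subseteq V_m^*\otimes\C$ have dimension $k\geq1$, and put $k_i=\dim\Lambda/(\Lambda\cap K_{i,m})$. We claim that
\begin{equation}\label{plucker}
\sum_{i=1}^n(m-d-k_i)(k-k_i)\leq k(m-k).
\end{equation}
If $k=m$, both sides vanish. Otherwise let $W\subseteq V_m\otimes\C$ be the annihilator of $\Lambda$. It has dimension $m-k$, and the Wronskian of a basis of $W$ is a non-zero polynomial of degree at most $k(m-k)$. If $o_0<o_1<\cdots$ are the orders of vanishing at $\theta_i$ of the non-zero elements of $W$, the Wronskian vanishes at $\theta_i$ to order $\sum_j(o_j-j)$. Now $\dim(W\cap U_{i,m})=m-d-k_i$, so the last $m-d-k_i$ of the $o_j$ are at least $d$. The first of these has index $d-k+k_i$, so each of them satisfies $o_j-j\geq k-k_i$. This proves (\ref{plucker}).

If $\mu_{e-1}=0$, we can take $m=e-1$, $k=1$ and all $k_i=0$. Then (\ref{plucker}) gives $n(e-d-1)\leq e-2$. This is false, because $n(e-d-1)\geq n(e-d)/2>2e$.

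If $\mu_e\leq4$, take $m=e$ and $\Lambda$ with $\sum k_i\leq4k$. The function $z\mapsto(e-d-z)(k-z)$ is convex. It is decreasing for $z\leq4k/n$, since $4k/n<\min(e-d,k)$. Hence (\ref{plucker}) gives
$$\bigl(n(e-d)-4k\bigr)\Bigl(1-\frac4n\Bigr)\leq e-k.$$
The first factor is greater than $4(e-k)\geq0$, and the second is at least $1/3$. This is a contradiction.
\end{proof}

\begin{rem}
In the situation of Theorem \ref{general}, the main term in Theorem \ref{asymp} has order $t^{n(e-d)/2-e}$. Its sum over $t$ converges when $n(e-d)<2e-2$, so one does not expect strong approximation for general equations in that range. We do not know what happens for $2e-2\leq n(e-d)\leq4e$.
\end{rem}

Finally we treat forms which are not diagonal. Let $q_t(x)$ be a quadratic form and $l_t(x)$ a linear form in $x=(x_1,\dots,x_n)$, both with coefficients in $\Z[t]$. Let $p\in\Z[t]$ have degree $e$ and positive leading coefficient.

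\begin{thm}\label{nondiag}
Suppose that $q_t$ has degree $d\geq1$ in $t$, that its coefficient of $t^d$ is positive definite, and that $\rank q_\theta>16(d+1)$ for every $\theta\in\C$. Suppose also that $e>2d$ and $2\deg_tl_t<d+e$. If the variety
$$Y:\quad q_t(x)+l_t(x)=p(t)$$
is smooth, it satisfies strong approximation off $\infty$.
\end{thm}

\begin{proof}
The hypotheses are preserved by the substitutions in the proof of Theorem \ref{criterion}. So it suffices to find an integer solution, given a solution $(x^{(\ell)},t^{(\ell)})\in\Z_\ell^{n+1}$ for every $\ell$. Let $\Sigma$ consist of $2$ and the primes modulo which the rank of $q_0$, the form at $t=0$, drops. The variety $Y$ is geometrically integral, and $2q_t(x)+l_t(x)$ does not vanish identically on it. We may therefore assume that this function is non-zero at $(x^{(\ell)},t^{(\ell)})$ for $\ell\in\Sigma$.

We construct $v_1,\dots,v_9\in\Z^n$, and write $a_i(t)=q_t(v_i)$ and $b_i(t)=l_t(v_i)$. Choose $v_1$ with $q_0(v_1)\neq0$, and so close to $x^{(\ell)}$ for each $\ell\in\Sigma$ that
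$$a_1(t^{(\ell)})y^2+b_1(t^{(\ell)})y=p(t^{(\ell)})$$
has a simple root $y\in\Z_\ell$ near $1$.

Suppose that $v_1,\dots,v_{i-1}$ have been chosen, with $i\leq9$. The vectors of $\Z^n$ which are orthogonal to all of them for $q_t$, identically in $t$, form a primitive sublattice $L$ of corank at most $8(d+1)$. In characteristic different from $2$, a quadratic form of rank greater than $16(d+1)$ cannot vanish on a subspace of codimension at most $8(d+1)$. Hence no $q_\theta$ vanishes on $L\otimes\C$, and $q_0$ does not vanish on $L/\ell L$ for $\ell\notin\Sigma$. Congruence classes in $L$ are Zariski dense, so we can choose $v_i\in L$ such that
\begin{enumerate}
\item[1)] $a_i$ does not vanish at $0$ or at any root of $a_1\cdots a_{i-1}$;
\item[2)] no prime outside $\Sigma$ divides both $a_i(0)$ and $a_1(0)\cdots a_{i-1}(0)$.
\end{enumerate}

Substituting $x=\sum y_iv_i$ gives the equation
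$$\sum_{i=1}^9\bigl(a_i(t)y_i^2+b_i(t)y_i\bigr)=p(t).$$
Here the $a_i$ are pairwise coprime, of degree $d$, with positive leading coefficients. For $\ell\in\Sigma$ this equation has a smooth solution in $\Z_\ell$, by the choice of $v_1$. For $\ell\notin\Sigma$, at least eight of the $a_i(0)$ are units and $\ell$ is odd. So the fiber $t=0$ has a smooth point modulo $\ell$, which lifts to $\Z_\ell$. Theorem \ref{main} now gives an integer solution.
\end{proof}

\section{Failure of strong approximation and undecidability}\label{fail}

In this section there are no linear terms, and $X$ is defined by (\ref{cth}). We first show that the condition $\mu_{e-1}>0$ is necessary when the form is definite at both ends of the real line.

\begin{prop}\label{runge}
Let $n\geq4$, and let the $a_i$ and $p$ be as in (\ref{eq}). Suppose that the $a_i$ have no common root, that their degrees all have the same parity, and that $\mu_{e-1}=0$. Then, for every positive integer $M$, the points of $X$ with coordinates in $M^{-1}\Z$ are not Zariski dense. If $X$ is smooth, strong approximation off $\infty$ fails.
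\end{prop}

\begin{proof}
Take a non-zero $\lambda\in V_{e-1}^*$ which vanishes on every $U_{i,e-1}$, and put
$$\omega(t)=\sum_{l=0}^{e-2}\lambda(t^l)\,t^{-l-1}.$$
Let $g_i$ and $g$ be the polynomial parts of $\omega a_i$ and $\omega p$. For $0\leq j\leq\delta_i-2$, the coefficient of $t^{-j-1}$ in $\omega a_i$ is $\lambda(t^ja_i)=0$. Thus $\omega a_i-g_i=O(|t|^{-\delta_i})$ as $|t|\to\infty$.

Consider the polynomial $\varphi=\sum_ig_i(t)x_i^2-g(t)$. At a point of $X$ with $t\neq0$, one has
$$\varphi=(\omega p-g)-\sum_i(\omega a_i-g_i)x_i^2 .$$
For large $|t|$ the $a_i(t)$ all have the same sign, so $x_i^2\ll|t|^{\delta_i}$ on $X(\R)$. Hence $\varphi$ is bounded there. The points with coordinates in $M^{-1}\Z$ therefore lie on finitely many level sets of $t$ and $\varphi$.

Suppose that $\varphi$ were equal to a constant $c$ on $X$. Then $\varphi-c=h\cdot(\sum a_ix_i^2-p)$ with $h\in\Q[t]$. Since $\deg g_i<\deg a_i$, this forces $h=0$, so $g$ is constant. But the leading term of $\omega$ has degree at least $1-e$, so $\deg g\geq1$. This contradiction proves the first assertion.

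A fiber over an integer $t$ with $p(t)\prod a_i(t)\neq0$ has points over every $\Q_\ell$, since $n\geq4$, and over almost every $\Z_\ell$. So $X(\A^\infty)$ is not empty. For smooth $X$, strong approximation would then give a Zariski dense set of rational points with bounded denominators.
\end{proof}

\begin{cor}\label{sharp}
Let $n\geq4$ and $d\geq1$, let the $a_i$ and $p$ have positive leading coefficients, and suppose that $X$ is smooth. Strong approximation off $\infty$ fails in each of the following cases.

i) $a_i=t^d+i$ for $1\leq i\leq n$, and $d<\deg p\leq2d$.

ii) The $a_i$ have degree $d$ and no common root, and $\deg p=d+1$.
\end{cor}

\begin{proof}
In case i), the elements of $U_{i,e-1}$ have the form $(t^d+i)h$ with $\deg h\leq d-2$. The coefficient of $t^{d-1}$ is a non-zero functional on $V_{e-1}$ which vanishes on all of them. In case ii), every $U_{i,e-1}$ is zero. So $\mu_{e-1}=0$ in both cases.
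\end{proof}

In these examples $X(\R)$ is not compact, and in case i) the form has rank at least $n-1$ at every $t\in\C$.

We now show that the algorithm of Corollary \ref{nine} has no counterpart below the bound $2d$. We use the theorem of Davis, Putnam, Robinson and Matiyasevich that every recursively enumerable set of integers is Diophantine \cite{Mat}. Storing several equations as the digits of one is a standard device in that subject. The undecidability of diagonal quadratic systems with constant coefficients is tied to B\"uchi's problem (see \cite{Xiao}). The large parameter $t$ lets us avoid that problem.

\begin{thm}\label{undec}
There are positive integers $n$ and $c$ with the following property. For infinitely many $d$, no algorithm decides the solvability in integers of the equations (\ref{cth}) in which

1) the $a_i$ and $p$ are positive on $\R$, and $p\prod a_i$ is separable;

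2) every $a_i$ has degree $d$, and $p$ has degree $2d-c$.
\end{thm}

\begin{proof}
Fix a set $\mathcal A$ of positive integers which is recursively enumerable but not recursive. Starting from a Diophantine definition of $\mathcal A$, introduce new unknowns for sums and products, and use the identity $2yy'=(y+y')^2-y^2-y'^2$. This gives systems $\mathcal V_k$ of equations, linear in $y_1,\dots,y_m,y_1^2,\dots,y_m^2$ with integer coefficients, such that $\mathcal V_k$ has an integer solution exactly when $k\in\mathcal A$. The numbers of equations and unknowns do not depend on $k$.

We say that a system with a parameter $t$ \emph{encodes} $k$ if it has the following two properties. If $k\in\mathcal A$, it is solvable in integers for all large integers $t$. If $k\notin\mathcal A$, it is unsolvable for all integers $t$ beyond a bound computable from $k$.

\medskip
Step 1. We encode $k$ by a diagonal system. Introduce unknowns $u_j,v_j,w_j,z_j,Z_j$ for $1\leq j\leq m$, and $s_1,\dots,s_4$. Let $y_j$ stand for $u_j^2+v_j^2-w_j^2$; every integer has this form. Take the equations of $\mathcal V_k$ with $y_j^2$ replaced by $z_j^2$, together with
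$$\sum_{j=1}^m(u_j^2+v_j^2+w_j^2+z_j^2)+\sum_{j=1}^4s_j^2=t,\qquad Z_j^2-z_j^2-2t^2y_j=t^4\quad(1\leq j\leq m).$$
In any solution, $|y_j|\leq t$ and $z_j^2\leq t$. For $t\geq3$ it follows that
$$|Z_j^2-(t^2+y_j)^2|=|z_j^2-y_j^2|\leq t^2<2(t^2+y_j)-1 .$$
Hence $Z_j^2=(t^2+y_j)^2$ and $z_j^2=y_j^2$, so the $y_j$ solve $\mathcal V_k$. Conversely, a solution of $\mathcal V_k$ gives a solution for all large $t$, with $z_j=y_j$ and $Z_j=t^2+y_j$, by the four squares theorem.

Add four more unknowns, and the equation which says that the sum of the squares of all the unknowns is $t^5+1$. By the four squares theorem the system still encodes $k$. Next give each unknown $x$ a twin $x'$, replace $x^2$ by $x^2+x'^2$ in every equation, double the right-hand sides, and add the equations $x^2-x'^2=0$.

Call all the unknowns $x_1,\dots,x_N$. We now have a system $E_0=\dots=E_h=0$ which encodes $k$. Each $E_j$ is a linear combination of the $x_i^2$ with coefficients in $\Z[t]$ of degree at most $2$, minus a polynomial of degree at most $5$. We list one of the equations twice, so that
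$$E_0=E_h=\sum_{i=1}^Nx_i^2-2t^5-2 .$$

\medskip
Step 2. We pass to a single equation. Put $D=8h$ and
$$G=\sum_{j=0}^ht^{8j}E_j=\sum_{i=1}^Ng_i(t)x_i^2-g(t).$$
The $g_i$ are monic of degree $D$, and $\deg g=D+5$. The polynomial $g_i$ determines the coefficient of $x_i^2$ in each $E_j$, so the equations $x^2-x'^2=0$ ensure that the $g_i$ are distinct.

If $G=0$ and $t$ is large, then $\sum x_i^2\ll t^5$ and hence $E_j\ll t^7$. Once all $|E_j|<t^8$, reduction modulo $t^8$ shows successively that $E_0,\dots,E_h$ vanish. All the bounds are computable, so $G=0$ encodes $k$.

\medskip
Step 3. We adjust the degrees. Fix an integer $\kappa$ with $2\kappa>D+5$, and put
$$d'=2\kappa+D+1,\qquad f=t^{d'}+\gamma,\qquad P=t^{2\kappa}+2t^5+2,$$
where the integer $\gamma$ will be chosen below. Consider the equation
\begin{equation}\label{pad}
f(t)\Bigl(x_0^2+\sum_{i=1}^Nx_i^2-P(t)\Bigr)+G=0 .
\end{equation}
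It has the form (\ref{cth}), with $a_i=f+g_i$ for $0\leq i\leq N$, where $g_0=0$, and with $p=fP+g$. For large $t$, every solution has $x_i^2\ll t^{2\kappa}$. Hence $G\ll t^{d'-1}$, and so $|G|<f(t)$. As $f(t)$ divides $G$, we get $G=0$. Conversely, for large $t$ a solution of $G=0$ satisfies $E_0=0$, and it solves (\ref{pad}) with $x_0=t^\kappa$. Thus (\ref{pad}) encodes $k$.

We claim that $p\prod a_i$ is separable for all but finitely many $\gamma$. By Eisenstein's criterion $P$ is irreducible. Since $\deg P>\deg g$, it is prime to $g$. Therefore each of
$$a_i=(t^{d'}+g_i)+\gamma,\qquad p=(t^{d'}P+g)+\gamma P$$
has a multiple root only when $-\gamma$ is a critical value of a fixed non-constant rational function. A common root of $a_i$ and $a_j$ with $i\neq j$ is a root of $g_i-g_j\neq0$. A common root of $a_i$ and $p$ is a root of $g-g_iP\neq0$. These roots do not depend on $\gamma$, and each is a root of $a_i$ for only one $\gamma$. This proves the claim, and a suitable $\gamma$ can be found by trial.

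\medskip
Step 4. Compute an integer $t_1$ which exceeds every real root of $p\prod a_i$ and the bound in the definition of encoding. Replace $t$ by $t^2+t_1$ in (\ref{pad}). The resulting equation has an integer solution if and only if $k\in\mathcal A$. It satisfies 1), and it satisfies 2) with
$$n=N+1,\qquad d=2d',\qquad c=2D+2 .$$
The numbers $n$ and $c$ depend on neither $k$ nor $\kappa$, and $d$ depends only on $\kappa$. Since $\mathcal A$ is not recursive, the theorem follows.
\end{proof}

\end{document}
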